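\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\touch}{touch}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\erun}{erun}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\wt}{wt}

\title[Schur coefficients of $\nabla C_\alpha$ and $\tilde H_\mu$]{A combinatorial interpretation for $\langle\nabla C_{\alpha},s_{\lambda}\rangle$ and $\tilde K_{\lambda\mu}(q,t)$ when $\lambda\not\supseteq(3,3,2)$}
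\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lascoux, Leclerc, and Thibon introduced $q$-analogues of products of skew Schur functions. The modified Macdonald polynomials, $\nabla e_n$, $\nabla C_\alpha$, and the signed $\nabla m_\mu$ are nonnegative combinations of these LLT polynomials. They are therefore Schur positive by a theorem of Grojnowski and Haiman, but that theorem does not say what their Schur coefficients count. In this paper, we prove a Littlewood--Richardson rule for the coefficient of $s_\lambda$ in an arbitrary LLT polynomial, for every partition $\lambda$ that does not contain $(3,3,2)$. This includes all shapes with two rows or two columns. The rule keeps the inversion statistic, and applies the lattice condition on the letters $1$ and $2$ only after a scattering of rows. As corollaries, for these $\lambda$ we obtain a positive formula for $\tilde K_{\lambda\mu}(q,t)$ with $\mu$ arbitrary, and parking function interpretations for the coefficients of $s_\lambda$ in $\nabla e_n$, $\nabla C_\alpha$, and the signed $\nabla m_\mu$.
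\end{abstract}

\maketitle

\noindent
\begin{small}
\emph{Mathematics subject classification}: 05E05; 05E10; 05A19.
\end{small}

\section{Introduction}

There are two ways to show that a symmetric function is Schur positive. One may realize it as the character of a representation, or one may exhibit objects that its Schur coefficients count, as the Littlewood--Richardson rule does for a product of Schur functions. In the theory of Macdonald polynomials the first way has been very successful. Haiman \cite{Hai01,Hai02} proved that the modified Macdonald polynomial $\tilde H_\mu=\sum_\lambda\tilde K_{\lambda\mu}(q,t)s_\lambda$ and the function $\nabla e_n$ are bigraded characters of the symmetric group. The second way has remained largely closed.

What we do have are expansions in fundamental quasisymmetric functions. The notation in the next statements is recalled in Section 2.

\begin{thm}\cite{HHL}\label{t-HHL}
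For any $\mu\vdash n$, summing over the bijections $\sigma:\mu\to\{1,\dots,n\}$,
$$\tilde H_\mu=\sum_{\sigma}q^{\inv_\mu(\sigma)}t^{\maj(\sigma)}F_{\ides(\sigma)}.$$
\end{thm}

The next formula was conjectured by Haglund, Morse, and Zabrocki \cite{HMZ}. Since $e_n=\sum_{\alpha\vDash n}C_\alpha$, it refines the shuffle conjecture of \cite{HHLRU}.

\begin{thm}\cite[Compositional Shuffle Theorem]{CM}\label{t-shuffle}
For any $\alpha\vDash n$,
$$\nabla C_\alpha=\sum_{\substack{P\in\mathcal{PF}_n\\ \touch(P)=\alpha}}q^{\dinv(P)}t^{\area(P)}F_{\ides(P)}.$$
\end{thm}

Both sums can be grouped into LLT polynomials $G_{\bnu}$ \cite{LLT}, which are indexed by tuples $\bnu$ of skew shapes. Grojnowski and Haiman \cite{GH} proved, by Kazhdan--Lusztig theory, that every $G_{\bnu}$ is Schur positive.

This is also the route by which the conjecture of Bergeron, Garsia, Haiman, and Tesler \cite[Conjecture IV]{BGHT} on the Schur positivity of $(-1)^{|\mu|-l(\mu)}\nabla m_\mu$ was settled. Sergel \cite{Ser} expanded the signed $m_\mu$ positively in the $C_\alpha$ when $\mu$ is a hook. Qu and Xin \cite{QX} did so for $\mu=(2^k1^l)$. They found in particular that
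\begin{equation}\label{e-QX}
(-1)^km_{2^k}=\sum_{\alpha\vDash 2k}[\erun(\alpha)+1]_q\,C_\alpha,
\end{equation}
where $\erun(\alpha)$ is the number of parts of $\alpha$ before its first odd part (all of them, if none is odd). Qiu and Zhang then treated every $\mu$.

\begin{thm}\cite{QZ}\label{t-QZ}
Let $\mu\vdash n$, and let $\mathrm{aut}(\mu)$ be the product of the factorials of the multiplicities of its parts. There are polynomials $c_{\mu,\alpha}\in\mathbb N[q]$, given by an explicit recursion, with
$$(-1)^{|\mu|-l(\mu)}\,\mathrm{aut}(\mu)\,m_\mu=\sum_{\alpha\vDash n}c_{\mu,\alpha}C_\alpha .$$
\end{thm}

See \cite{BHMPS,GKQZ,Qu} for other positivity theorems for $\nabla$ of this kind. None of these results counts a Schur coefficient, because the last step is always an appeal to \cite{GH}. What is missing is an answer to the following question.

\begin{prb}\label{prb}
Give a positive combinatorial rule for $\langle G_{\bnu},s_\lambda\rangle$.
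\end{prb}

Most known answers restrict the tuple $\bnu$. Tuples of two shapes were treated by Carr\'e and Leclerc \cite{CL} and van Leeuwen \cite{vL}, and tuples of three shapes by Blasiak \cite{Bla}. These give $\tilde K_{\lambda\mu}(q,t)$ when $\mu$ has at most three columns; for two columns see also Fishel \cite{Fis}. Special tuples of cells and of rows were treated in \cite{HNY,Tom}. Such results do not reach $\nabla e_n$, which involves tuples of up to $n$ shapes. Answers for arbitrary $\bnu$ have been available only for very thin $\lambda$. Lam \cite{Lam} gave them for hooks, for the shapes $(m,2)$, and for their conjugates; see also Blasiak and Fomin \cite{BF}. We know of no earlier rule that covers all tuples and all two-row shapes.

Our main result solves Problem \ref{prb} for all $\bnu$ and all $\lambda$ not containing $(3,3,2)$. These $\lambda$ are the shapes $(m,p,1^r)$ and their conjugates. In Section 3 we attach to every semistandard tableau $T$ on $\bnu$ a word $w(T)$ in the letters $1$ and $2$. It is computed in polynomial time, by letting the rows of $1$'s and $2$'s in $T$ slide through each other and collide.

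\begin{thm}\label{t-main}
Let $\bnu$ be any tuple of skew shapes with $n$ cells, and let $\lambda=(m,p,1^r)$ be a partition of $n$. Then
$$\langle G_{\bnu},s_\lambda\rangle=\sum_T q^{\inv(T)},$$
where $T$ runs over the semistandard tableaux on $\bnu$ of weight $\lambda$ such that
\begin{enumerate}
\item[(Y1)] for each $i\ge2$, every suffix of the reading word of $T$ has at least as many $i$'s as $(i+1)$'s;
\item[(Y2)] every suffix of $w(T)$ has at least as many $1$'s as $2$'s.
\end{enumerate}
\end{thm}

The proof is elementary and does not use \cite{GH}. To include the conjugate shapes, we restate the rule for standard tableaux.

\begin{dfn}\label{d-adm}
Let $\lambda\not\supseteq(3,3,2)$, and let $S$ be a standard tableau on $\bnu$. If $\lambda_3\le1$, we call $S$ \textbf{$\lambda$-admissible} if it is the standardization of a tableau of weight $\lambda$ satisfying (Y1) and (Y2). Otherwise $\lambda'_3\le1$, and we call $S$ $\lambda$-admissible if its transpose $S'$ is $\lambda'$-admissible.
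\end{dfn}

A filling $\sigma$ as in Theorem \ref{t-HHL} is a standard tableau on a tuple of ribbons, and a parking function is a standard tableau on a tuple of columns. So Definition \ref{d-adm} applies to both.

\begin{cor}\label{c-Kostka}
For any $\mu\vdash n$ and any $\lambda\vdash n$ with $\lambda\not\supseteq(3,3,2)$,
$$\tilde K_{\lambda\mu}(q,t)=\sum_{\sigma\ \lambda\text{-admissible}}q^{\inv_\mu(\sigma)}t^{\maj(\sigma)}.$$
\end{cor}

\begin{cor}\label{c-nabla}
Let $\lambda\vdash n$ with $\lambda\not\supseteq(3,3,2)$, and let $\mathcal{PF}_\lambda\subseteq\mathcal{PF}_n$ be the set of $\lambda$-admissible parking functions. If $f=\sum_{\alpha\vDash n}c_\alpha C_\alpha$, then
$$\langle\nabla f,s_\lambda\rangle=\sum_{P\in\mathcal{PF}_\lambda}c_{\touch(P)}\,q^{\dinv(P)}t^{\area(P)}.$$
In particular,
\begin{align*}
\langle\nabla e_n,s_\lambda\rangle&=\sum_{P\in\mathcal{PF}_\lambda}q^{\dinv(P)}t^{\area(P)},\\
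(-1)^k\langle\nabla m_{2^k},s_\lambda\rangle&=\sum_{P\in\mathcal{PF}_\lambda}[\erun(\touch(P))+1]_q\,q^{\dinv(P)}t^{\area(P)}\qquad(n=2k),\\
(-1)^{|\mu|-l(\mu)}\,\mathrm{aut}(\mu)\langle\nabla m_\mu,s_\lambda\rangle&=\sum_{P\in\mathcal{PF}_\lambda}c_{\mu,\touch(P)}\,q^{\dinv(P)}t^{\area(P)}\qquad(\mu\vdash n).
\end{align*}
\end{cor}

For $n\le7$ every $\lambda$ is covered. We do not solve Problem \ref{prb} for the shapes that contain $(3,3,2)$.

\begin{exa}\label{exa-intro}
Let $\bnu$ consist of four single cells of equal content. Tableaux are then words, $\inv$ is the usual inversion number, and $G_{\bnu}=\tilde H_{(4)}$. For $\lambda=(2,2)$ the ordinary lattice words $2211$ and $2121$ would give $q^4+q^3$, which is wrong. The words that satisfy (Y2) are $2211$ and $1221$ (see Example \ref{exa-run}), and they give $\tilde K_{(2,2),(4)}=q^4+q^2$. For $\lambda=(2,1,1)$ the words that satisfy (Y1) and (Y2) are $3211$, $3121$, and $1321$, and they give $\tilde K_{(2,1,1),(4)}=q^5+q^4+q^3$.
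\end{exa}

Several ingredients of the proof have predecessors. The deletion of columns of height two is used in \cite{HHL} to prove that $G_{\bnu}$ is symmetric. Tom \cite{Tom} studies tuples of rows by rotating them, commuting nested rows, and applying a two-term recursion. Our collision is a weighted bijective form of the three-term Pl\"ucker relation, and it resembles the short exact sequences for fusion products of Chari and Venkatesh \cite{CV}. The new points are that in two letters these moves can be arranged to take any tuple apart completely, and that they can be arranged to respect a condition at the end of the reading word.

The paper is organized as follows. Section 2 collects definitions and standard identities. In Section 3, we construct the word $w(T)$ and prove the two-row case. In Section 4, we show that the construction is compatible with a Demazure operator, and deduce the main theorem and its corollaries.

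\section{Definitions}

We use the standard notation for symmetric functions \cite{Sta}, and we draw diagrams in French notation.

\subsection{Basic Definitions}

\begin{dfn}
A \textbf{skew shape} is a translate of a skew Young diagram in $\mathbb Z^2$. The \textbf{content} $\ct(u)$ of a cell is its column index minus its row index. For a tuple $\bnu=(\nu^{(1)},\dots,\nu^{(k)})$ of skew shapes and a cell $u\in\nu^{(i)}$, put $\pos(u)=\ct(u)+i/k$. The \textbf{reading order} lists the cells by increasing $\pos$, with ties listed from southwest to northeast. A cell $u$ \textbf{attacks} $v$ if $0<\pos(v)-\pos(u)<1$.
\end{dfn}

Thus $u\in\nu^{(i)}$ attacks $v\in\nu^{(j)}$ exactly when $i<j$ and $\ct(v)=\ct(u)$, or $i>j$ and $\ct(v)=\ct(u)+1$.

\begin{dfn}
A \textbf{tableau} $T$ on $\bnu$ is a semistandard tableau on each $\nu^{(i)}$: rows weakly increase to the right, and columns strictly increase upward. Its \textbf{weight} $\wt(T)$ lists the multiplicities of $1,2,\dots$, and $x^T=x^{\wt(T)}$. Its \textbf{reading word} lists the entries in reading order. An \textbf{inversion} is a pair $(u,v)$ such that $u$ attacks $v$ and $T(u)>T(v)$. With $\inv(T)$ the number of inversions, the \textbf{LLT polynomial} is
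$$G_{\bnu}=\sum_Tq^{\inv(T)}x^T.$$
\end{dfn}

\begin{dfn}
A tableau $S$ is \textbf{standard} if it uses each of $1,\dots,n$ once. Then $\ides(S)$ is the set of $i$ such that $i+1$ precedes $i$ in the reading word. The \textbf{standardization} of a tableau relabels its entries by $1,\dots,n$ in increasing order, with equal entries taken in reading order. The \textbf{transpose} $S'$ of a standard tableau is obtained by reflecting every component in the main diagonal and reversing the order of the components.
\end{dfn}

\begin{dfn}
A word in the letters $1,2$ is \textbf{Yamanouchi} if each of its suffixes has at least as many $1$'s as $2$'s. For $\ell=(\ell_1,\dots,\ell_j)$, let $W(\ell)$ be the set of words $u_1u_2\cdots u_j$, where $u_i$ is a weakly increasing word of length $\ell_i$ in the letters $1,2$.
\end{dfn}

\begin{dfn}\label{d-pf}
A \textbf{parking function} $P\in\mathcal{PF}_n$ is a Dyck path of size $n$ whose north steps carry the labels $1,\dots,n$, increasing up each vertical run. Let $v_i$ be the label in row $i$, and let $a_i$ be the number of full squares in that row between the path and the diagonal. Then $\area(P)=\sum_ia_i$ and
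$$\dinv(P)=\#\{i<j: a_i=a_j,\ v_i<v_j\}+\#\{i<j: a_i=a_j+1,\ v_i>v_j\}.$$
The composition $\touch(P)$ lists the distances between consecutive contacts of the path with the diagonal.

We regard $P$ as a standard tableau on a tuple of columns. The columns are the vertical runs, listed from right to left, and the cell of row $i$ has content $-a_i$. This defines $\ides(P)$, and $\dinv(P)=\inv(P)$.
\end{dfn}

\begin{dfn}\label{d-fill}
Let $\sigma:\mu\to\{1,\dots,n\}$ be a bijection. A \textbf{descent} is a cell whose entry exceeds the entry directly below it. We turn column $j$ of $\mu$ into a ribbon $\nu^{(j)}$, in which the cell from row $i$ has content $-i$. If that cell is a descent, the cell from row $i-1$ is placed directly below it, and otherwise directly to its right. Then $\sigma$ is a standard tableau on this tuple, which depends only on the descent set $D$. This defines $\ides(\sigma)$ and $\inv(\sigma)$, and we put
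$$\inv_\mu(\sigma)=\inv(\sigma)-\sum_{u\in D}\arm(u),\qquad \maj(\sigma)=\sum_{u\in D}(\leg(u)+1).$$
Here $\arm(u)$ and $\leg(u)$ count the cells of $\mu$ to the right of $u$ and above $u$.
\end{dfn}

The operator $\nabla$ and the functions $C_\alpha$ are those of \cite{BGHT,HMZ}. We use them only through the results quoted in Section 1.

\subsection{Some Basic Symmetric Function Identities}

For $D\subseteq\{1,\dots,n-1\}$, let $F_D$ be Gessel's fundamental quasisymmetric function of degree $n$. Standardization preserves $\inv$, which gives the expansion in the next statement.

\begin{prop}\cite{LLT,HHL}\label{p-LLT}
The polynomial $G_{\bnu}$ is symmetric, and
$$G_{\bnu}=\sum_{S\ \text{standard}}q^{\inv(S)}F_{\ides(S)}.$$
\end{prop}

The next facts follow from the expansion of $s_\lambda$ as the sum of $F_D$ over the descent sets $D$ of the standard Young tableaux of shape $\lambda$ \cite[Theorem 7.19.7]{Sta}. Transposing such a tableau complements its descent set, and only one tableau of size $p+r$ has descent set $\{p,\dots,p+r-1\}$.

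\begin{prop}\label{p-F}
Let $g=\sum_Dg_DF_D$ be a symmetric function of degree $n$. Then $\omega g=\sum_Dg_DF_{D^c}$. If $n=p+r$ with $p\ge1$, then $\langle g,s_{(p,1^r)}\rangle=g_{\{p,\dots,p+r-1\}}$.
\end{prop}

We need the Littlewood--Richardson rule only for a product of rows in two variables.

\begin{prop}\label{p-LR}
In the variables $x_1,x_2$,
$$h_{\ell_1}\cdots h_{\ell_j}=\sum_{w\in W(\ell)}x^w=\sum_{\substack{w\in W(\ell)\\ w\text{ Yamanouchi}}}s_{\wt(w)}.$$
\end{prop}

Finally, the first column of the Jacobi--Trudi determinant of $(m,p,1^r)$ has at most two nonzero entries. Expanding along it gives
\begin{equation}\label{e-JT}
s_{(m,p,1^r)}=h_m\,s_{(p,1^r)}-h_{p-1}\,s_{(m+1,1^r)} .
\end{equation}

\section{The $\lambda=(m,p)$ case}

In this section we define $w(T)$ and prove the case $r=0$ of Theorem \ref{t-main}. Until Definition \ref{d-w}, all entries are $1$ or $2$.

\begin{thm}\label{t-two}
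For any tuple $\bnu$,
$$G_{\bnu}(x_1,x_2)=\sum_{T}q^{\inv(T)}s_{\wt(T)}(x_1,x_2),$$
where $T$ runs over the tableaux on $\bnu$ with entries $1,2$ for which $w(T)$ is Yamanouchi.
\end{thm}

We first reduce to tuples of rows.

\begin{dfn}
A \textbf{strip} is a triple of integers $R=(a,b,c)$ with $a\le b\le c$. It represents a row with cells of contents $a,\dots,c-1$, which holds $1$ in the contents below $b$ and $2$ in the others. Its \textbf{shape} is $(a,c)$ and its \textbf{word} is $1^{b-a}2^{c-b}$. It is \textbf{empty} if $a=c$. A sequence of strips $\bR=(R_1,\dots,R_k)$ is thus a tableau on a tuple of rows. The shape of $\bR$ is the list of the shapes of its strips.
\end{dfn}

Let $T$ be a tableau on $\bnu$ with entries $1,2$. Its columns have at most two cells. Delete the columns that have two cells, which we call \textbf{dominoes}. The remaining cells form maximal horizontal runs. List the runs by component, and within a component by increasing content. This gives a sequence of strips $\bR(T)$.

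\begin{lem}\label{l-reduce}
Suppose that no column of $\bnu$ has more than two cells. Then $T\mapsto\bR(T)$ is a bijection onto the set of all sequences of one fixed shape. It preserves the reading order of the remaining cells, and $\inv(T)-\inv(\bR(T))$ does not depend on $T$.
\end{lem}

\begin{proof}
Every domino holds $1$ below and $2$ above. In a skew shape, a cell directly to the right of the upper cell of a domino lies in another domino, and so does a cell directly to the left of the lower cell. An entry to the left of a $2$, or to the right of a $1$, is not restricted by it. So the runs can be filled independently.

Two cells of equal content in one component span a square in that component, so they lie in dominoes. Hence the runs of one component occupy disjoint intervals of contents. In the order chosen, they do not attack each other. So the reading order and the attack relation among the remaining cells are unchanged.

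Let $u$ and $v$ be the upper and lower cells of a domino, so that $\pos(v)=\pos(u)+1$. An inversion involving the domino has the form $(u,z)$ or $(z,v)$ with $\pos(u)<\pos(z)<\pos(v)$. Each such cell $z$ gives exactly one inversion, namely $(u,z)$ if $T(z)=1$ and $(z,v)$ if $T(z)=2$. So the number of inversions involving dominoes is constant.
\end{proof}

Write $[x,y)$ for the set of integers $i$ with $x\le i<y$, and $x_+=\max(x,0)$. If $R=(a,b,c)$ comes before $R'=(a',b',c')$ in a sequence, the number of inversions between them is
\begin{equation}\label{e-iota}
\iota(R,R')=\bigl|[b,c)\cap[a',b')\bigr|+\bigl|[b'+1,c'+1)\cap[a,b)\bigr|.
\end{equation}

\begin{dfn}
For $R=(a,b,c)$ put $R^+=(a+1,b+1,c+1)$. The \textbf{rotation} of $(R_1,\dots,R_k)$ is $(R_k^+,R_1,\dots,R_{k-1})$. The \textbf{leader} of a sequence of nonempty strips is the strip whose last cell comes first in the reading order.
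\end{dfn}

Rotation preserves the reading order. It also preserves $\inv$, because $\iota(R'^{+},R)=\iota(R,R')$ by \eqref{e-iota}. If the leader $(a,b,c)$ is the last strip of the sequence, then every other strip $(a',b',c')$ has $c'>c$.

\begin{dfn}\label{d-coll}
Let a sequence of nonempty strips end with $R'=(a',b',c')$ followed by the leader $R=(a,b,c)$. Their \textbf{collision} replaces the pair $(R',R)$ by the following pair $(S,S')$.
\begin{itemize}
\item \emph{Passing.} If $c<a'$, then $S=R$ and $S'=R'$.
\item \emph{Cancellation.} If $b<a'\le c<b'$, then
$$S=(a,\,b,\,a'-1),\qquad S'=(c+1,\,b',\,c').$$
\item \emph{Exchange.} In all other cases,
$$S=(\max(a,a'),\,e,\,c),\qquad S'=(\min(a,a'),\,f,\,c'),$$
where $(e,f)=(b',b)$ if $a\le b'\le c$, and $(e,f)=(b,b')$ otherwise.
\end{itemize}
\end{dfn}

A cancellation removes $d=c+1-a'$ letters $2$ from the end of the leader, and $d$ letters $1$ from the beginning of the other strip.

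\begin{lem}\label{l-coll}
Consider all sequences of one fixed shape as in Definition \ref{d-coll}.
\begin{enumerate}
\item[(i)] If $c<a'$ or $a'\le a$, the collision is a bijection onto all sequences of one shape. If $a<a'\le c$, it is a bijection onto the disjoint union of all sequences of two shapes, one reached by exchange and one by cancellation.
\item[(ii)] Passing and exchange preserve $\inv$ and the weight. Cancellation divides $x^{\bR}$ by $(x_1x_2)^d$, and lowers $\inv$ by a number that depends only on the shape.
\item[(iii)] The strip $S'$ contains no $2$ if and only if $R'$ contains no $2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c<a'$, then $\iota(R',R)=\iota(R,R')=0$ and all claims are clear. So assume $a'\le c$.

(i) If $a'\le a$, there is no cancellation. The map $(b,b')\mapsto(e,f)$ is then an involution of the set of pairs with $a\le b\le c$ and $a'\le b'\le c'$.

Let $a<a'$. The pairs that cancel are those with $a\le b\le a'-1$ and $c+1\le b'\le c'$, and these give all fillings of the shapes $(a,a'-1)$ and $(c+1,c')$. For the other pairs, either $b'\le c$, or $b'>c$ and $b\ge a'$. The first kind gives all $(e,f)$ with $a'\le e\le c$ and $a\le f\le c$. The second kind gives all $(e,f)$ with $a'\le e\le c<f\le c'$. Together these are all fillings of the shapes $(a',c)$ and $(a,c')$.

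(ii) Since $b\le c<c'$, formula \eqref{e-iota} gives
\begin{equation}\label{e-before}
\iota(R',R)=\bigl(b-\max(a,b')\bigr)_++\bigl(\min(c+1,b')-\max(a',b+1)\bigr)_+ .
\end{equation}
For an exchange it gives
\begin{equation}\label{e-after}
\iota(S,S')=\bigl(\min(c,f)-e\bigr)_++\bigl(e-\max(a,a',f+1)\bigr)_+ .
\end{equation}
There are three cases. If $b'>c$, then $b\ge a'$, and both expressions equal $c-b$. If $b'<a$, both equal $b-a$. If $a\le b'\le c$, both equal
$$(b-b')_++\bigl(b'-\max(a',b+1)\bigr)_+ .$$
So $\iota(S,S')=\iota(R',R)$.

An exchange preserves the multisets $\{a,a'\}$, $\{b,b'\}$, and $\{c,c'\}$. These determine how many $1$'s and $2$'s the two strips have in each content. All other strips come earlier in the sequence, so the weight and the inversions with other strips are preserved.

For a cancellation, \eqref{e-before} equals $d$. Also $\iota(S,S')=0$, since $S$ has contents at most $a'-2$ and $S'$ has contents at least $c+1$. The removed cells are $2$'s of contents $a'-1,\dots,c-1$ and $1$'s of contents $a',\dots,c$. Let $z$ be a cell of another strip. If $z$ holds $2$, it forms an inversion with a removed cell exactly when there is a removed $1$ of content $\ct(z)$. If $z$ holds $1$, it does so exactly when there is a removed $2$ of content $\ct(z)-1$. In both cases $z$ loses one inversion if $a'\le\ct(z)\le c$, and none otherwise. So $\inv$ drops by $d$ plus the number of cells of the other strips with content between $a'$ and $c$.

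(iii) The strip $R'$ contains no $2$ exactly when $b'=c'$. A cancellation changes neither $b'$ nor $c'$. In an exchange, $b'=c'$ gives $b'>c$, so $f=c'$. Conversely, $f=c'$ gives $f>b$, so $f=b'$.
\end{proof}

\begin{dfn}\label{d-scatter}
The \textbf{scattering} of a sequence of strips $\bR$ repeats the following \textbf{step} until no cell is left. Discard the empty strips, and rotate until the leader $(a,b,c)$ is last. If every other strip $(a',b',c')$ has $a'>c$, remove the leader and \textbf{emit} its word. Otherwise, let the last two strips collide.

The word $w(\bR)$ is the concatenation of the emitted words, from left to right in the order of emission.
\end{dfn}

\begin{lem}\label{l-stop}
The scattering of a sequence with $n$ cells stops after $O(n^4)$ steps.
\end{lem}

\begin{proof}
After a collision, the strip $S$ is either empty or still the leader. No step increases the number of strips. So there are at most $n$ successive leaders, and each stays until it is emptied or emitted.

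A collision with $a<a'\le c$ shortens the leader. Any other collision changes neither of the two shapes, and the next rotation moves the other strip to the front and increases its $a'$ by one. So the other strips meet the leader in turn. If the leader is not emitted, some strip has $a'\le c$. This strip satisfies $a-a'<c'-a'\le n$, so within $n$ rounds it meets the leader with $a<a'\le c$, unless the leader has been shortened earlier. Hence each leader is shortened or emitted within $n^2$ steps, and it can be shortened at most $n$ times.
\end{proof}

\begin{dfn}\label{d-w}
Let $T$ be any tableau on $\bnu$. Its entries $1$ and $2$ form a tableau $T_{\le2}$ on a tuple of skew shapes. We put $w(T)=w(\bR(T_{\le2}))$.
\end{dfn}

\begin{exa}\label{exa-run}
In Example \ref{exa-intro}, a cell of content $0$ is the strip $(0,1,1)$ if it holds $1$, and $(0,0,1)$ if it holds $2$. Here are two scatterings, with each sequence shown after the leader has been rotated to the end.
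$$
\begin{array}{c|l|l}
T&\text{sequence}&\text{outcome}\\ \hline
1221&(1,1,2),\ (1,1,2),\ (1,2,2),\ (0,1,1)&\text{exchange: }(1,1,1),\ (0,2,2)\\
&(2,2,3),\ (1,3,3),\ (1,1,2)&\text{exchange: }(1,1,2),\ (1,3,3)\\
&(2,4,4),\ (2,2,3),\ (1,1,2)&\text{exchange: }(2,2,2),\ (1,1,3)\\
&(2,4,4),\ (1,1,3)&\text{cancellation: }(1,1,1),\ (4,4,4)\\ \hline
2121&(1,2,2),\ (1,1,2),\ (1,2,2),\ (0,0,1)&\text{cancellation: }(0,0,0),\ (2,2,2)\\
&(2,2,3),\ (1,2,2)&\text{exchange: }(2,2,2),\ (1,2,3)\\
&(1,2,3)&\text{emit }12
\end{array}
$$
So $w(1221)$ is the empty word, which is Yamanouchi, and $w(2121)=12$, which is not.
\end{exa}

Two sequences of strips lie in the same \textbf{class} if their scatterings go through the same list of shapes.

\begin{prop}\label{p-class}
For every class $K$ there are integers $i_K,d_K\ge0$ and a list $\ell_K$ such that $w$ is a bijection from $K$ onto $W(\ell_K)$, and
$$\inv(\bR)=i_K,\qquad x^{\bR}=(x_1x_2)^{d_K}x^{w(\bR)}\qquad\text{for all }\bR\in K.$$
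The list $\ell_K$ consists of the lengths of the emitted words.
\end{prop}

\begin{proof}
We use induction on the number of steps. If there is no cell, the claim is trivial. The rotations in the first step, and whether it is an emission, depend only on the shape.

Suppose that the leader is emitted. It neither attacks nor is attacked by another strip, so its removal preserves $\inv$. Its filling is independent of the other strips. Hence the step maps $K$ bijectively onto the set of pairs $(u,\bR')$, where $u$ is a weakly increasing word of a fixed length and $\bR'$ lies in a fixed class $K'$.

Suppose that there is a collision. By Lemma \ref{l-coll}(i), the step maps $K$ bijectively onto a class $K'$. By Lemma \ref{l-coll}(ii), it lowers $\inv$ by a constant and divides $x^{\bR}$ by a constant power of $x_1x_2$.

In both cases the claim for $K$ follows from the claim for $K'$.
\end{proof}

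\begin{proof}[Proof of Theorem \ref{t-two}]
If a column of $\bnu$ has three or more cells, both sides vanish. Otherwise, Lemma \ref{l-reduce} reduces the claim to a tuple of rows, since each domino contributes a factor $x_1x_2$. By Propositions \ref{p-class} and \ref{p-LR}, a class $K$ contributes
$$q^{i_K}(x_1x_2)^{d_K}\sum_{w\in W(\ell_K)}x^w=q^{i_K}(x_1x_2)^{d_K}\sum_{\substack{w\in W(\ell_K)\\ w\text{ Yamanouchi}}}s_{\wt(w)}(x_1,x_2).$$
Since $x_1x_2\,s_{(m,p)}(x_1,x_2)=s_{(m+1,p+1)}(x_1,x_2)$, this is the sum of $q^{\inv(\bR)}s_{\wt(\bR)}(x_1,x_2)$ over the $\bR\in K$ with $w(\bR)$ Yamanouchi. Now sum over the classes.
\end{proof}

\begin{rem}
Each $W(\ell)$ is closed under the usual crystal operators on words. Transporting these operators through Proposition \ref{p-class} gives an $\mathfrak{sl}_2$-crystal on the two-letter tableaux on $\bnu$, and $\inv$ is constant on its strings.
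\end{rem}

\section{Proof of the Main Theorem}

Condition (Y1) requires a $2$ after the entry $3$ in the reading word. The two-letter tableaux that meet this requirement do not have a symmetric generating function. We first show that the scattering still controls them, once a Demazure operator has been applied.

\subsection{The operator $\pi$}
For a polynomial $g$ in $x_1,x_2$, let
$$\pi g=\frac{x_1g(x_1,x_2)-x_2g(x_2,x_1)}{x_1-x_2}.$$
This operator commutes with multiplication by symmetric polynomials, and
\begin{equation}\label{e-pi}
\pi(x_1^mx_2^p)=\begin{cases}
s_{(m,p)}(x_1,x_2),&\text{if } p\le m,\\
0,&\text{if } p=m+1,\\
-s_{(p-1,m+1)}(x_1,x_2),&\text{if } p\ge m+2.
\end{cases}
\end{equation}

Fix a shape of sequences of nonempty strips. A \textbf{marking} is a choice of some of the strips, such that the last cell of every marked strip comes after the last cell of every unmarked strip in the reading order. A sequence of this shape is \textbf{clean} if its marked strips contain no $2$.

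\begin{lem}\label{l-mark}
Fix a marking, and let $K$ be a class with $\ell_K=(\ell_1,\dots,\ell_j)$. Either $K$ has no clean element, or there is an $i$ with $0\le i\le j$ such that $\bR\in K$ is clean if and only if its last $j-i$ emitted words contain no $2$.
\end{lem}

\begin{proof}
We use induction on the number of steps. If there is no cell, the claim is trivial.

Suppose that the leader is marked. Then all strips are marked, and the only clean sequence is the one with no $2$. If it lies in $K$, then $d_K=0$, and by Proposition \ref{p-class} it is the only element of $K$ whose word $w(\bR)$ has no $2$. So we take $i=0$.

Suppose that the leader is not marked, and perform one step. Rotations carry the marks along. If the leader is emitted, the remaining strips keep their marks, and $\bR$ is clean exactly when the remaining sequence is.

If there is a collision, leave $S$ unmarked, and mark $S'$ exactly when $R'$ was marked. Then discard any empty strip. The last cells of the strips other than the leader keep their relative order, and the last cell of $S$ comes before all of them. So we again have a marking, and it is the same for all $\bR\in K$. By Lemma \ref{l-coll}(iii), $\bR$ is clean exactly when the new sequence is.

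In both cases we apply the induction hypothesis to the class $K'$ in the proof of Proposition \ref{p-class}. After an emission, we increase the resulting $i$ by one.
\end{proof}

\begin{prop}\label{p-flag}
Let $\brho$ be a tuple of skew shapes, and let $E$ be a final segment of its cells in the reading order, possibly empty. Let $\mathcal T_E$ be the set of tableaux on $\brho$ with entries $1,2$ that hold $1$ in every cell of $E$. Then
$$\pi\Bigl(\sum_{T\in\mathcal T_E}q^{\inv(T)}x^T\Bigr)=\sum_{\substack{T\in\mathcal T_E\\ w(T)\text{ Yamanouchi}}}q^{\inv(T)}s_{\wt(T)}(x_1,x_2).$$
\end{prop}

\begin{proof}
The set $\mathcal T_E$ is empty if $\brho$ has a column with three or more cells, or if $E$ contains the upper cell of a domino. Assume that neither happens. Mark the strips of $\bR(T)$ whose last cell lies in $E$. This is a marking. A strip whose last entry is $1$ contains no $2$, so $T\in\mathcal T_E$ exactly when $\bR(T)$ is clean.

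By Lemma \ref{l-reduce}, it is enough to prove the identity for the clean elements of one class $K$. Assume that there are some. Take $i$ as in Lemma \ref{l-mark}, and put $L=\ell_{i+1}+\dots+\ell_j$. By Proposition \ref{p-class}, the clean elements have generating function
$$q^{i_K}(x_1x_2)^{d_K}\,h_{\ell_1}\cdots h_{\ell_i}\,x_1^{L}.$$
Applying $\pi$ replaces $x_1^L$ by $h_L$. We expand the result by Proposition \ref{p-LR}. A Yamanouchi word in $W(\ell_1,\dots,\ell_i,L)$ must end with $1^L$. So these words are exactly the Yamanouchi words $w(\bR)$ with $\bR\in K$ clean, and the identity follows.
\end{proof}

\subsection{The proof}
Fix $\bnu$ with $n$ cells, and fix $r\ge0$. Let $\mathcal Y$ be the set of tableaux on $\bnu$ that satisfy (Y1) and have weight $(m,p,1^r)$ for some $m,p\ge0$. For $r\ge1$, condition (Y1) says that $r+2,\dots,4,3$ occur in this order in the reading word, and that some $2$ comes after the $3$. Let $N(m,p)$ be the sum of $q^{\inv(T)}$ over the $T\in\mathcal Y$ of weight $(m,p,1^r)$, and put $N(-1,p)=0$.

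\begin{lem}\label{l-hook}
Let $m+p+r=n$, where $p\ge1$ or $r=0$. Then $N(m,p)=\langle G_{\bnu},h_m\,s_{(p,1^r)}\rangle$.
\end{lem}

\begin{proof}
For $r=0$, both sides are the coefficient of $x_1^mx_2^p$ in $G_{\bnu}$. Let $p\ge1$. Sort the tableaux by the set $U$ of cells that hold $1$. The other cells form a tuple $\bnu\setminus U$ of skew shapes. The number $e(U)$ of inversions that involve $U$ depends only on $U$. Since $G_{\bnu}$ is symmetric,
$$\langle G_{\bnu},h_m\,s_{(p,1^r)}\rangle=\sum_{|U|=m}q^{e(U)}\langle G_{\bnu\setminus U},s_{(p,1^r)}\rangle .$$
By Propositions \ref{p-LLT} and \ref{p-F}, the scalar product on the right is the sum of $q^{\inv(S)}$ over the standard tableaux $S$ on $\bnu\setminus U$ with $\ides(S)=\{p,\dots,p+r-1\}$. In the reading word of such an $S$, the entries $1,\dots,p$ occur in increasing order, and $p,\dots,p+r$ occur in decreasing order. These $S$ are exactly the standardizations of the tableaux on $\bnu\setminus U$ that have $p$ entries $2$, one of each of $3,\dots,r+2$, and satisfy (Y1).
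\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
We compute $\pi Q$ in two ways, where
$$Q=\sum_{m,p\ge0}N(m,p)\,x_1^mx_2^p .$$
Let $\lambda=(m,p,1^r)$ be a partition of $n$. By \eqref{e-pi}, Lemma \ref{l-hook}, and \eqref{e-JT}, the coefficient of $s_{(m,p)}(x_1,x_2)$ in $\pi Q$ is
\begin{equation}\label{e-first}
N(m,p)-N(p-1,m+1)=\bigl\langle G_{\bnu},\,h_ms_{(p,1^r)}-h_{p-1}s_{(m+1,1^r)}\bigr\rangle=\langle G_{\bnu},s_\lambda\rangle .
\end{equation}

For the second computation, group the tableaux in $\mathcal Y$ by the positions of the entries $3,\dots,r+2$. Within a group, the number of inversions involving these entries is a constant $e$, and the other cells form a fixed tuple $\brho$.

If $r=0$, the restrictions $T_{\le2}$ run over the set $\mathcal T_\emptyset$ of Proposition \ref{p-flag}. If $r\ge1$, let $E$ be the set of cells of $\brho$ that come after the entry $3$ in the reading order. Then the restrictions run over $\mathcal T_\emptyset\setminus\mathcal T_E$, and the group contributes to $Q$ the polynomial
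$$q^e\sum_{T\in\mathcal T_\emptyset}q^{\inv(T)}x^T-q^e\sum_{T\in\mathcal T_E}q^{\inv(T)}x^T .$$
Apply Proposition \ref{p-flag} to each sum. The terms coming from $\mathcal T_E$ cancel against the same terms coming from $\mathcal T_\emptyset$. Summing over the groups, we obtain for every $r\ge0$
$$\pi Q=\sum_{\substack{T\in\mathcal Y\\ w(T)\text{ Yamanouchi}}}q^{\inv(T)}s_{\wt(T_{\le2})}(x_1,x_2).$$
The coefficient of $s_{(m,p)}(x_1,x_2)$ is the sum in Theorem \ref{t-main}. Comparing with \eqref{e-first} completes the proof.
\end{proof}

\begin{cor}\label{c-std}
For any tuple $\bnu$ with $n$ cells and any $\lambda\vdash n$ with $\lambda\not\supseteq(3,3,2)$,
$$\langle G_{\bnu},s_\lambda\rangle=\sum_{S\ \lambda\text{-admissible}}q^{\inv(S)} .$$
\end{cor}

\begin{proof}
If $\lambda_3\le1$, this is Theorem \ref{t-main}, because standardization preserves $\inv$ and is injective on tableaux of a given weight.

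Otherwise $\lambda_2\le2$, that is, $\lambda'_3\le1$. Let $\bnu'$ be the transposed tuple, and let $A$ be the number of attacking pairs of $\bnu$. Transposition negates contents and reverses the order of the components. So it reverses every attacking pair, and $\inv(S')=A-\inv(S)$. It also reverses the reading order of any two cells with different $\pos$. Consecutive entries never lie on one diagonal of one component, so $\ides(S')$ is the complement of $\ides(S)$. By Propositions \ref{p-LLT} and \ref{p-F},
$$\omega G_{\bnu}(X;q)=q^AG_{\bnu'}(X;q^{-1}).$$
Now apply the first case to $\bnu'$ and $\lambda'$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c-Kostka} and \ref{c-nabla}]
In Theorem \ref{t-HHL}, group the fillings by their descent set $D$. By Definition \ref{d-fill}, a group consists of all standard tableaux on one tuple $\bnu$. Both $\maj$ and $\inv_\mu-\inv$ are constant on it. So the group contributes a monomial in $q^{\pm1},t$ times $G_{\bnu}$.

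In Theorem \ref{t-shuffle}, group the parking functions by their Dyck path. By Definition \ref{d-pf}, a group consists of all standard tableaux on one tuple $\bnu$, and $\area$ and $\touch$ are constant on it. So the group contributes $t^{\area}G_{\bnu}$.

In both cases, apply Corollary \ref{c-std} to each group. The three special cases in Corollary \ref{c-nabla} follow from $e_n=\sum_\alpha C_\alpha$, from \eqref{e-QX}, and from Theorem \ref{t-QZ}.
\end{proof}

\begin{rem}
The same argument applies to any explicit nonnegative combination of LLT polynomials, such as the formula of \cite{BHMPS} for the signed $\nabla s_\mu$. By Lemma \ref{l-stop}, admissibility can be tested in polynomial time. So for $\lambda\not\supseteq(3,3,2)$, with the partitions given in unary, the coefficients of $\tilde K_{\lambda\mu}(q,t)$ and of $\langle\nabla e_n,s_\lambda\rangle$ are $\#\mathsf P$ functions.

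Two parts of the proof are special to these shapes. In three letters a column of height two no longer has a forced filling, so it cannot be cancelled. And for $\lambda_3\ge2$, the expansion \eqref{e-JT} has a third term.
\end{rem}

\end{document}
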